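\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbf M}
\newcommand{\G}{\mathbf G}
\newcommand{\LL}{\mathbf L}
\newcommand{\X}{\mathbf X}
\newcommand{\rr}{\mathbf r}
\newcommand{\lv}{\mathbf l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
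\newcommand{\av}[1]{\langle #1\rangle_\chi}

\begin{document}

\title{\bf A short proof of the time-asymptotic stability of generic Riemann
solutions for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Yu proved that the superposition of a weak rarefaction wave, a viscous
contact wave and a shifted shock profile is time-asymptotically stable for the
one-dimensional hard sphere Boltzmann equation. We give a short proof of this
theorem, under a weaker hypothesis: the initial perturbation only has to be
small in $H^1$. The proof uses the $a$-contraction method and differentiates the
equation once, along the vector field that commutes with free transport. The
coupling between the macroscopic and microscopic components then reduces to a
linear system with constant coefficients. No estimate of second derivatives of
the solution or of the shift is needed, and neither is the monotonicity of the
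shock profile.
\end{abstract}

\tableofcontents

\section{Introduction}

A gas of hard spheres whose state depends on a single space variable is governed
by the Boltzmann equation
\begin{equation}\label{BE}
 f_t+\xi_1f_z=Q(f,f),\qquad t\ge0,\quad z\in\R,\quad \xi\in\R^3 .
\end{equation}
We write the collision operator in the symmetric form $Q=Q_+-Q_-$, with
\begin{gather*}
 Q_+(g,h)=\frac12\int_{\R^3}\int_{\mathbb S^2_+}|(\xi-\xi_*)\cdot\Omega|\,
 \big(g(\xi')h(\xi_*')+h(\xi')g(\xi_*')\big)\,d\Omega\, d\xi_*,\\
 Q_-(g,h)=\tfrac12\big(g\,\nu[h]+h\,\nu[g]\big),\qquad
 \nu[h](\xi)=\pi\int_{\R^3}|\xi-\xi_*|\,h(\xi_*)\,d\xi_* .
\end{gather*}
Here $\mathbb S^2_+$ is the hemisphere $(\xi-\xi_*)\cdot\Omega\ge0$,
$\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$ and $\xi'_*=\xi+\xi_*-\xi'$.

Each elementary wave of the Euler equations has a kinetic counterpart. Weak shock
profiles were constructed by Caflisch and Nicolaenko \cite{CN} and by M\'etivier
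and Zumbrun \cite{MZ}, and their stability was proved by Liu and Yu \cite{LY04}
and by Yu \cite{Yu}. Rarefaction waves were treated by Liu, Yang, Yu and Zhao
\cite{LYYZ}, and viscous contact waves by Huang, Xin and Yang \cite{HXY}. For
the Navier--Stokes equations, Huang, Li and Matsumura \cite{HLM} combined a
contact wave with rarefaction waves. Kang, Vasseur and Wang \cite{KVW23,KVW25}
were able to include a shock, by the method of $a$-contraction with shifts of
Kang and Vasseur \cite{KV17,KV21}. Kwon, Meng and Vasseur \cite{KMV} have
recently given a streamlined account of that method for a single shock of a
system with positive definite viscosity.

For the Boltzmann equation, the stability of the full pattern of a rarefaction
wave, a contact wave and a shock is a theorem of Wang and Yu \cite{WY}. Their
proof estimates $f_{xx}$, $f_{xt}$ and the second derivative of the shift. It
also relies on the center manifold theory of \cite{LY13,PZ}, which gives the
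monotonicity of the shock profile and a second order expansion along it. The
hydrodynamic limit of Choe, Kang and Kim \cite{CKK} is based on an energy of the
same order, and refers to \cite{WY} for the a priori estimate around this
pattern.

The purpose of this paper is to prove the theorem of \cite{WY} more simply. The
savings come from three observations.
\begin{enumerate}
\item In Lagrangian coordinates, $v^{-1}\partial_x$ commutes with the transport
operator. We apply it to the whole perturbation, in the norm given by one global
Maxwellian. This shows that if the perturbation has size $\ve$ in the energy
norm, then the derivative of its microscopic part has size $\ve^{3/2}$
(Proposition \ref{prop:high}). No other differentiated estimate is needed.
\item Up to errors of that size, the perturbation solves a linear system with
constant coefficients. One integration by parts in that system gives the
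Navier--Stokes dissipation with its exact constant. The same identity then gives
the dissipation of the pressure (Steps 2 and 4 in Section \ref{sec:low}).
\item The weight and the shift can be built from the explicit logistic function
instead of the shock profile. It is then enough to know the profile to leading
order, and this follows from its decay bounds by Gronwall's inequality (Lemma
\ref{lem:burgers}).
\end{enumerate}

The other ideas are borrowed. The overall strategy and the ansatz are
essentially those of \cite{KVW25,WY}. The macro--micro decomposition is from
\cite{LY04,LYY}, and the Poincar\'e inequality is from \cite{KV21}. A weight and
a shift containing a large fixed constant appear in \cite{KMV} and in the
companion paper cited there. The heat kernel multipliers for the contact wave go
back to \cite{HLM}, the use of the convexity of $p(v,s)$ for the rarefaction
wave to \cite{KMN86}, and the cross term for the pressure to Kawashima
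\cite{Ka}. A single Maxwellian weight is used for the stationary problem in
\cite{MZ}. We quote only the classical bounds on the individual waves (Lemmas
\ref{lem:R}--\ref{lem:S}) and classical facts about the collision operator
(Lemma \ref{lem:Q} and formula \eqref{CE}). No stability result, and no
statement of \cite{WY}, is used.

\medskip
We now set up the equations. The gas constant is $2/3$. A fluid state is a vector
$V=(v,u,s)\in\R^5$ of specific volume, velocity and entropy, with components
numbered $0,\dots,4$. Its temperature, pressure, sound speed and total energy are
\[
 \theta=v^{-2/3}e^s,\qquad p=\frac{2\theta}{3v},\qquad
 \lambda=\sqrt{-p_v}=\sqrt{\frac{5p}{3v}},\qquad E=\theta+\frac{|u|^2}2 .
\]
Thus $E'(V)=(-p,u,\theta)$ and $p_s=p$. The Hessian $E''$ is positive definite,
and $p$ is a convex function of $V$. The Maxwellian with state $V$ is
\[
 \M[V](\xi)=v^{-1}(4\pi\theta/3)^{-3/2}\exp\big(-3|\xi-u|^2/(4\theta)\big).
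\]
A function of $\xi$ is \emph{microscopic} if its moments against $1,\xi,|\xi|^2$
vanish. Every $f$ close to a Maxwellian has a unique decomposition
$f=\M[V]+\G$ with $\G$ microscopic, and $V$ is a smooth function of the five
moments of $f$. With $\LL_V=2Q(\M[V],\cdot)$ we have $Q(f,f)=\LL_V\G+Q(\G,\G)$.

The Lagrangian coordinate $x$ is defined by $dz=v\,dx+u_1dt$ and $z(0,0)=0$. In
this coordinate the Cauchy problem for \eqref{BE} reads
\begin{equation}\label{BL}
 f_t+b(V)f_x=Q(f,f),\qquad f|_{t=0}=f_0,\qquad b(V):=\frac{\xi_1-u_1}{v}.
\end{equation}
Put $W=(V,\G)$. The differential of the map $W\mapsto f$ is the isomorphism
$\cT(V)(w,g)=\M'[V]w+g$. Hence \eqref{BL} is equivalent to
\begin{equation}\label{W}
 W_t+\cA(V)W_x=\big(0,Q(f,f)\big),\qquad \cA(V):=\cT(V)^{-1}\,b(V)\,\cT(V).
\end{equation}
We mark the two components of a pair by the subscripts ``mac'' and ``mic''.
Taking moments gives
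\begin{equation}\label{mac}
 [\cA(V)W_x]_{\rm mac}=\cF(V)_x+\cJ(V)\G_x,
\end{equation}
where
\[
 \cF(V)=(-u_1,p,0,0,0),\qquad
 \cJ(V)\G=\int\xi_1\Big(0,\ \xi,\ \frac{|\xi-u|^2}{2\theta}\Big)\G\,d\xi .
\]
The Chapman--Enskog corrector is
\begin{equation}\label{Gamma}
 \Gamma(V)w:=\LL_V^{-1}[\cA(V)(w,0)]_{\rm mic},\qquad w\in\R^5 .
\end{equation}
The viscosity $\mu(\theta)>0$ and the heat conductivity $\kappa(\theta)>0$ are
the smooth functions given by the classical formula (see \cite{KMN79,LYY})
\begin{equation}\label{CE}
 \cJ(V)\Gamma(V)V_x=-\frac1v\Big(0,\ \frac43\mu u_{1x},\ \mu u_{2x},\
 \mu u_{3x},\ \frac{\kappa}{\theta}\theta_x\Big).
\end{equation}

We consider data $f_0$ that tend to $\M[V_\pm]$ as $x\to\pm\infty$, where
$u_\pm=(u_{1\pm},0,0)$. We assume that the Riemann solution of the Euler system
$V_t+\cF(V)_x=0$ with these end states (see \cite{Sm}) consists of
\begin{itemize}
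\item a 1-rarefaction fan $V^r(x/t)$ from $V_-$ to $V_*$, of strength
$\delta_R=|v_*-v_-|$;
\item a contact discontinuity from $V_*$ to $V^*$, of strength
$\delta_C=|v^*-v_*|$;
\item a 3-shock from $V^*$ to $V_+$, of strength $\delta_S=v_+-v^*>0$ and speed
$\sigma\in(\lambda(V_+),\lambda(V^*))$.
\end{itemize}

Section \ref{sec:pre} describes the three waves and states the theorem. Section
\ref{sec:proof} reduces the theorem to an a priori estimate. Section
\ref{sec:Q} deals with the collision operator and the error terms, and Sections
\ref{sec:low} and \ref{sec:high} prove the a priori estimate. The Appendix
contains the proofs of Lemma \ref{lem:burgers} and of local existence.

\medskip
\emph{Notations.} We fix a state $V_\#$, for instance $V_\#=V_+$. The subscript
$\#$ means evaluation at $V_\#$, and $\LL:=\LL_{V_\#}$. The positive constants
$c$, $C$ and those in $O(\cdot)$ depend only on $V_\#$. The Hilbert spaces
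$\HH_+\subset\HH_0\subset\HH_-$ are defined by
\[
 \langle g,h\rangle=\int\frac{gh}{\M_\#}\,d\xi,\qquad
 |g|_0^2=\langle g,g\rangle,\qquad |g|_\pm=\big|(1+|\xi|)^{\pm1/2}g\big|_0 ,
\]
and $\HH_j^\perp$ is the subspace of microscopic elements of $\HH_j$. For a pair
we put $|(w,g)|_j^2=|w|^2+|g|_j^2$. The norms of $L^2(\R;\HH_j)$,
$H^1(\R;\HH_j)$ and $L^2((0,T)\times\R;\HH_j)$ are written $\|\cdot\|_j$,
$\|\cdot\|_{H^1_j}$ and $\tn{\cdot}_j$. The index is dropped when $j=0$ and for
functions that do not depend on $\xi$. Finally,
\[
 \mathcal X_T=C([0,T];H^1(\R;\HH_0))\cap L^2(0,T;H^1(\R;\HH_+)).
\]
A \emph{solution} on $[0,T]$ has density bounded below by a positive constant and
satisfies $f-\M[V^{\rm st}]\in\mathcal X_T$, where $V^{\rm st}(x)$ is a fixed
smooth state equal to $V_\pm$ for $\pm x\ge1$. For such $f$ the mass equation
makes $(t,x)\mapsto(t,z)$ a $C^1$ diffeomorphism, with $z_x=v$ bounded above and
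below. This change of variables preserves the class of solutions, so \eqref{BE}
and \eqref{BL} are equivalent in it.

\section{Preliminaries and main result}\label{sec:pre}

We measure the initial data by
\[
 [f_0]:=\sum_\pm\|f_0-\M[V_\pm]\|_{L^2(\R_\pm;\HH_0)}+\|f_{0x}\| ,
\]
and we put
\[
 \delta:=|V_+-V_\#|+\delta_R+\delta_C+\delta_S+[f_0],\qquad
 m(t):=\min\{\delta,(1+t)^{-1}\}.
\]
The number $\delta$ is always assumed small. Note that
$|\sigma-\lambda_\#|\le C\delta$.

\subsection{Approximate rarefaction wave}

Let $\lambda_{1-}=-\lambda(V_-)$ and $\lambda_{1*}=-\lambda(V_*)$. Following
Matsumura and Nishihara \cite{MN}, let $k$ solve
\[
 k_t+kk_x=0,\qquad
 k(0,x)=k_0(x):=\frac{\lambda_{1*}+\lambda_{1-}}2
 +\frac{\lambda_{1*}-\lambda_{1-}}2\tanh x .
\]
Let $V^R(t,x)$ be the point of the 1-rarefaction curve through $V_*$ at which
$-\lambda=k(1+t,x)$.

\begin{lemma}[see \cite{MN}]\label{lem:R}
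The function $V^R$ solves the Euler system, $s^R$ is constant, and $v^R_t\ge0$.
Moreover $\sup_x|V^R(t,x)-V^r(x/t)|\to0$ as $t\to\infty$, and
\[
 \|V^R_x\|_{L^1}\le C\delta,\qquad
 \|V^R_x\|_{L^\infty}+\|(V^R_{xx},V^R_{xxx})\|_{L^1\cap L^\infty}\le Cm(t).
\]
For $0\le j\le3$ and $x\ge\lambda_{1*}(1+t)$ we have
$|\partial_x^j(V^R-V_*)|\le C\delta e^{-2|x-\lambda_{1*}(1+t)|}$. The same bound
holds for $x\le\lambda_{1-}(1+t)$, with $V_-,\lambda_{1-}$ in place of
$V_*,\lambda_{1*}$.
\end{lemma}

These bounds can be read off along the characteristics $x=x_0+tk_0(x_0)$. There
$k=k_0(x_0)$, $k_x=k_0'/(1+tk_0')$ and
$|k_{xx}|+|k_{xxx}|\le Ck_0'/(1+tk_0')^3$.

\subsection{Viscous contact wave}

Across the contact discontinuity $u_*=u^*$ and $p_*=p^*$. Let
$\Theta(x/\sqrt{1+t})$ be the self-similar solution of
\[
 \Theta_t=\frac{9p_*}{10}\Big(\frac{\kappa(\Theta)\Theta_x}{\Theta}\Big)_x,
 \qquad\Theta(-\infty)=\theta_*,\quad\Theta(+\infty)=\theta^* .
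\]
The viscous contact wave $V^C$ is the state given by
\[
 \theta^C=\Theta,\qquad v^C=\frac{2\Theta}{3p_*},\qquad
 u^C=u_*+\Big(\frac{3\kappa(\Theta)\Theta_x}{5\Theta},0,0\Big).
\]
By construction,
\begin{equation}\label{Ceq}
 p^C=p_*,\qquad v^C_t=u^C_{1x},\qquad
 \theta^Cs^C_t=\big(\kappa(\theta^C)\theta^C_x/v^C\big)_x .
\end{equation}

\begin{lemma}[see \cite{AP,HXY}]\label{lem:C}
There is $c_0>0$ such that, for $0\le i\le1$, $0\le j\le3$ and $\pm x\ge0$,
\[
 \big|\partial_t^i\partial_x^j\big(V^C-V^C|_{x=\pm\infty}\big)\big|
 \le C\delta\,(1+t)^{-i-j/2}e^{-2c_0x^2/(1+t)} .
\]
\end{lemma}

We associate with this wave the heat kernel
\[
 \Phi(t,x):=(1+t)^{-1/2}e^{-c_0x^2/(1+t)} .
\]

\subsection{Boltzmann shock profile}

The shock profile $F^S(x-\sigma t,\xi)$ is a traveling wave of \eqref{BL}. With
$F^S=\M[V^S]+\G^S$, it satisfies
\begin{equation}\label{Seq}
 (b(V^S)-\sigma)F^S_y=Q(F^S,F^S),\qquad
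 F^S(-\infty)=\M[V^*],\quad F^S(+\infty)=\M[V_+].
\end{equation}
We use only the following part of the existence theorem.

\begin{lemma}[{\cite[Theorem 1.1]{MZ}}]\label{lem:S}
For small $\delta$ the profile exists, and there is $c_1>0$ such that
\begin{equation}\label{Sbound}
 \big|\partial_y^j\big(F^S-F^S(\pm\infty)\big)\big|_+
 \le C\delta_S^{j+1}e^{-2c_1\delta_S|y|},\qquad \pm y\ge0,\quad j=0,1,2 .
\end{equation}
\end{lemma}

In \cite{MZ} these bounds are stated in the Eulerian rest frame of the shock.
They hold pointwise in $\xi$, with any power less than one of a reference
Maxwellian as a factor. The power $3/4$ gives bounds in $\HH_+$, and the
substitution $dy=dz/v^S$ gives \eqref{Seq} and \eqref{Sbound}. By
\eqref{Sbound}, $v^S$ takes the value $(v^*+v_+)/2$ at a point $y$ with
$|y|\le C/\delta_S$. After a translation, which preserves \eqref{Sbound}, we may
assume that this point is $y=0$.

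Next we identify the leading part of the profile. Define a vector and two
quadratic forms on $\R^5$, with all coefficients evaluated at $V_\#$:
\begin{equation}\label{forms}
\begin{gathered}
 \rr=(1,-\lambda,0,0,0),\qquad \sP(w)=\frac\lambda2\,p''w\cdot w,\\
 \sB(w)=-E''w\cdot\cJ\Gamma w
 =\frac\mu v\Big(\frac43w_1^2+w_2^2+w_3^2\Big)
 +\frac{\kappa}{v\theta}(\theta'\cdot w)^2 .
\end{gathered}
\end{equation}
The last equality is \eqref{CE}. Put
\[
 \beta=\sB(\rr)=\frac{4\mu\lambda^2}{3v}+\frac{\kappa p^2}{v\theta}>0,\qquad
 \gamma=\sP(\rr)=\frac\lambda2p_{vv}>0,\qquad \ell=\frac\gamma\beta\,\delta_S ,
\]
and
\[
 \chi(y)=\frac1{1+e^{-\ell y}},\qquad \omega(y)=\delta_S^2e^{-c_1\delta_S|y|}.
\]
Then $\chi'=\ell\chi(1-\chi)$. We decrease $c_1$ so that $2c_1\le\gamma/\beta$.
In particular $\delta_S\chi'\le C\omega$.

\begin{lemma}\label{lem:burgers}
The pair $W^S=(V^S,\G^S)$ satisfies
\begin{gather}
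 |V^S_y|+|\G^S|_+\le C\omega,\qquad
 |\G^S_y|_++|W^S_{yy}|_+\le C\delta_S\,\omega,\label{S1}\\
 |V^S_y-\delta_S\chi'\,\rr|\le C\delta^c\,\omega.\label{S2}
\end{gather}
\end{lemma}

This lemma is proved in Appendix \ref{app:shock}.

\subsection{Main result}

\begin{theorem}\label{thm}
For every state $V_\#$ there are $\delta_0,\ve_0>0$ with the following property.
Suppose that the Riemann solution from $V_-$ to $V_+$ consists of a
1-rarefaction wave, a contact discontinuity and a 3-shock, and that
\[
 |V_+-V_\#|+\delta_R+\delta_C+\delta_S\le\delta_0,\qquad f_0\ge0,\qquad
 [f_0]\le\ve_0 .
\]
Then \eqref{BL} has a unique global solution $f$, and $f\ge0$. There is a shift
$\X\in C^1([0,\infty))$ such that
\begin{equation}\label{limit}
\begin{aligned}
 \lim_{t\to\infty}\ \sup_{x\in\R}\ \Big|f(t,x)-\Big(&\M[V^r(x/t)]+\M[V^C(t,x)]\\
 &+F^S(x-\sigma t-\X(t))-\M[V_*]-\M[V^*]\Big)\Big|_0=0
\end{aligned}
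\end{equation}
and $\dot\X(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The choice $V_\#=V_+$ gives the main theorem of \cite{WY}. That theorem assumes
in addition that $f_{0xx}$, $f_{0t}$ and $f_{0tx}$ are small in
$L^2(\R;\HH_0)$. As in \cite{WY}, no relation is imposed among $\delta_R$,
$\delta_C$, $\delta_S$ and $[f_0]$. Another normalization of $F^S$ only adds a
constant to $\X$.
\end{remark}

\section{Proof of main result}\label{sec:proof}

\subsection{Construction of the ansatz}

From now on $W^S$, $\chi$ and $\omega$ are evaluated at $y=x-\sigma t-\X(t)$,
where $\X$ is defined in \eqref{X} below. For $\alpha=R,C$ let
$\G^\alpha=\Gamma(V^\alpha)V^\alpha_x$ and $W^\alpha=(V^\alpha,\G^\alpha)$. The
ansatz is
\[
 \bar V=V^R+V^C+V^S-V_*-V^*,\qquad \bar\G=\G^R+\G^C+\G^S,\qquad
 \bar f=\M[\bar V]+\bar\G .
\]
The residual of $\bar W=(\bar V,\bar\G)$ in \eqref{W}, apart from the
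contribution of the shift, is
\begin{equation}\label{res}
 \cR:=\bar W_t+\dot\X W^S_x+\cA(\bar V)\bar W_x-\big(0,Q(\bar f,\bar f)\big).
\end{equation}
The perturbation is denoted by
\[
 w=V-\bar V,\qquad g=\G-\bar\G,\qquad \wt W=(w,g),\qquad h=f-\bar f,\qquad
 \tilde p=p(V)-p(\bar V).
\]

\subsection{Construction of weight function}

With coefficients evaluated at $V_\#$, let $\lv=E''\rr$ and
\begin{equation}\label{H}
 \sH(w):=\frac\lambda2E''w\cdot w-(p'\cdot w)\,w_1
 =\frac{(p'\cdot w-\lambda w_1)^2}{2\lambda}
 +\frac\lambda2\Big(w_2^2+w_3^2+\frac35\theta w_4^2\Big).
\end{equation}
To check the equality, use $p'\cdot w=-\lambda^2w_0+pw_4$,
$p^2/\lambda^2=2\theta/5$ and
\[
 E''w\cdot w=\lambda^2w_0^2-2pw_0w_4+\theta w_4^2+w_1^2+w_2^2+w_3^2 .
\]
Thus $\sH\ge0$, and $\sH$ vanishes exactly on the line $\R\rr$. At $\rr$, the
form $\frac{3\gamma}{2\beta}\sB-\sP$ takes the value $\gamma/2>0$, and
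$\lv\cdot\rr>0$. By compactness of the unit sphere we can therefore fix
$\Lambda>0$, depending only on $V_\#$, such that for all $w\in\R^5$
\begin{equation}\label{coercive}
 \Big(\frac{3\gamma}{2\beta}\sB+\Lambda\sH-\sP\Big)(w)\ge c|w|^2,\qquad
 (\Lambda\sH-\sP)(w)+\Lambda(\lv\cdot w)^2\ge c|w|^2 .
\end{equation}
The weight is
\[
 a:=1+\Lambda\delta_S\,\chi(y).
\]

\subsection{Construction of shift}

Write $\av{\varphi}=\int\varphi\,\chi'(y)\,dx$ for the mean of $\varphi$ with
respect to the probability measure $\chi'(y)\,dx$. The shift is defined by
\begin{equation}\label{X}
 \dot\X=-\Lambda\,\lv\cdot\av{w},\qquad \X(0)=0 .
\end{equation}
Suppose that $V$ is bounded and continuous on $[0,T]\times\R$. Then the
right-hand side is bounded, continuous in $t$ and Lipschitz in $\X$, because
$\chi',\chi''\in L^1$ and $V^S_y\in L^\infty$. So \eqref{X} has a unique
solution $\X\in C^1([0,T])$. Since $\delta_S\chi'\le C\omega$ and
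$\int\omega\,dx\le C\delta_S$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Xbound}
 |\dot\X|\le C\|w\|_{L^\infty},\qquad
 \delta_S|\dot\X|^2+|\dot\X|\int\omega|w|\,dx\le C\int\omega|w|^2dx .
\end{equation}

\subsection{A priori estimates}

Set $\cK:=Q(f,f)-Q(\bar f,\bar f)-\LL g$. Subtracting \eqref{res} from
\eqref{W}, we get
\begin{equation}\label{pert}
 \wt W_t+\cA(V)\wt W_x
 =(0,\LL g+\cK)-\big(\cA(V)-\cA(\bar V)\big)\bar W_x+\dot\X W^S_x-\cR .
\end{equation}
By \eqref{mac}, the macroscopic part of this equation is
\begin{equation}\label{pertmac}
 w_t+(-w_1,\tilde p,0,0,0)_x=S:=\dot\X V^S_x-\big(\cJ(V)g\big)_x+n,
\end{equation}
where
\[
 n:=\cJ(V)_x\,g-\big(\cJ(V)-\cJ(\bar V)\big)\bar\G_x-\cR_{\rm mac}.
\]
Define
\[
 \mathcal N(T)^2:=\sup_{0\le t\le T}\|\wt W\|_{H^1}^2+\tn{w_x}^2+\tn{g}_+^2
 +\tn{g_x}_+^2+\tn{\sqrt\omega\,w}^2 .
\]
Lemmas \ref{lem:R}--\ref{lem:burgers} give $[\bar f(0)]\le C\delta^{1/2}$. Hence
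\begin{equation}\label{init}
 \|h(0)\|_{H^1}+\mathcal N(0)\le C\delta^{1/2}.
\end{equation}

\begin{proposition}[A priori estimates]\label{prop:main}
There are $C_0,\ve_1>0$, and for each $\ve\in(0,\ve_1]$ a number
$\delta_1(\ve)\in(0,\ve^3]$, all independent of $T$, with the following
property. Let $\delta\le\delta_1(\ve)$, and let $f$ be a solution on $[0,T]$
such that
\begin{equation}\label{assume}
 \mathcal N(T)\le\ve,\qquad \tn{\Phi w}\le1 .
\end{equation}
Then
\begin{equation}\label{improve}
 \mathcal N(T)^2\le C_0\ve^{5/2},\qquad \tn{\Phi w}^2\le C_0\ve .
\end{equation}
Moreover, the function $I(t)=\int v^{-1}|h_x|_0^2\,dx$ satisfies
$\|I\|_{W^{1,1}(0,T)}\le C_0$.
\end{proposition}

The proof occupies Sections \ref{sec:Q}--\ref{sec:high}.

\subsection{Local-in-time existence}

We solve the equation locally in Eulerian coordinates, where it is semilinear.
The next proposition is proved in Appendix \ref{app:local}.

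\begin{proposition}\label{prop:local}
There is $\ve_2>0$ with the following property. Let $V^\circ(z)$ be a state that
does not depend on time, and suppose that
\[
 \eta:=\|V^\circ-V_\#\|_{L^\infty}+\|V^\circ_z\|_{H^1}
 +\|f^{\rm in}-\M[V^\circ]\|_{H^1}\le\ve_2 .
\]
Then \eqref{BE} has a solution on $[0,1]$ with $f(0)=f^{\rm in}$ and
$\|f-\M[V^\circ]\|_{\mathcal X_1}\le C\eta$. For each $T\le1$ it is the only
solution in $\M[V^\circ]+\mathcal X_T$ with these data. If $f^{\rm in}\ge0$,
then $f\ge0$.
\end{proposition}

\subsection{Global-in-time existence}

Fix a small $\ve\le\ve_1$ with $C_0\ve^{1/2}\le1/4$. Then choose $\delta_0$ and
$\ve_0$ with $\delta_0+\ve_0\le\delta_1(\ve)$. By \eqref{init}, condition
\eqref{assume} holds for $T=0$.

Suppose that a nonnegative solution satisfies \eqref{assume} on $[0,T]$. Let
$V^\circ$ be $\bar V(T,\cdot)$, regarded as a function of $z$. We have
$\partial_z=v^{-1}\partial_x$, $\|v_x\|\le C$ and
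$\|(\bar V_x,\bar V_{xx})\|_{L^2\cap L^\infty}+\|\bar\G\|_{H^1}\le C\delta$.
Hence Proposition \ref{prop:local} applies to $f^{\rm in}=f(T)$ with
$\eta\le C\ve\le\ve_2$. The solution therefore extends uniquely to $[0,T+1]$,
stays nonnegative, and satisfies $|f-\M_\#|_0\le C\ve$ there. So $V$ and $\X$
are defined on $[0,T+1]$, and the two quantities in \eqref{assume} depend
continuously on the final time. By \eqref{improve} they are at most $\ve/2$ and
$1/2$ as long as \eqref{assume} holds. Thus \eqref{assume} holds on $[0,T+1]$.

By induction the solution is global, unique and nonnegative, and the conclusions
of Proposition \ref{prop:main} hold for every $T$.

\subsection{Time-asymptotic behaviors}

Since $I\in W^{1,1}(0,\infty)$, we have $I(t)\to0$. As $\|h\|\le C\ve$,
\[
 \sup_x|h|_0^2\le2\|h\|\,\|h_x\|\longrightarrow0 .
\]
Now $|w|\le C|h|_0$, so $\dot\X\to0$ by \eqref{Xbound}. By \eqref{separate}
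below, at each point all but one of the three waves are within $Cm(t)$ of the
appropriate end states. Hence
\[
 \big|\M[\bar V]-\big(\M[V^R]+\M[V^C]+\M[V^S]-\M[V_*]-\M[V^*]\big)\big|_0
 \le Cm(t).
\]
Finally, $|\G^R|_0$, $|\G^C|_0$ and $|V^R-V^r(x/t)|$ tend to zero uniformly in
$x$. This proves \eqref{limit}, and with it Theorem \ref{thm}. \qed

\section{Properties of the collision operator and of the error terms}
\label{sec:Q}

The following facts are classical \cite{Gr,GPS}. They can also be found in
\cite[Sections 2 and 3]{MZ}.

\begin{lemma}\label{lem:Q}
For $g,h\in\HH_+$ the function $Q(g,h)$ is microscopic, and
\begin{equation}\label{bil}
 |Q_\pm(g,h)|_-\le C\big(|g|_0|h|_++|g|_+|h|_0\big).
\end{equation}
The frequency $\nu[\M_\#]$ is comparable to $1+|\xi|$. The operators
$Q_+(\M_\#,\cdot)$ and $\LL+\nu[\M_\#]$ are bounded on $\HH_0$. The operator
$\LL$ is symmetric, it vanishes on the range of $\M'[V_\#]$, and
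\begin{equation}\label{gap}
 -\langle\LL g,g\rangle\ge c|g|_+^2\qquad\text{for }g\in\HH_+^\perp .
\end{equation}
\end{lemma}

Since $H^1(\R)\subset L^\infty(\R)$, estimate \eqref{bil} implies
\begin{equation}\label{bilH1}
 \|Q(g,h)\|_{H^1_-}\le
 C\big(\|g\|_{H^1}\|h\|_{H^1_+}+\|g\|_{H^1_+}\|h\|_{H^1}\big).
\end{equation}

\begin{lemma}\label{lem:smooth}
For $V$ near $V_\#$, the operators
\[
 \cA(V):\R^5\times\HH^\perp_+\to\R^5\times\HH_-^\perp,\qquad
 \LL_V^{-1}:\HH_-^\perp\to\HH_+^\perp,\qquad \Gamma(V):\R^5\to\HH_+^\perp
\]
and $\cJ(V):\HH_-\to\R^5$ are bounded and depend smoothly on $V$.
\end{lemma}

\begin{proof}
The map $V\mapsto\M[V]\in\HH_+$ is smooth for $\theta<2\theta_\#$.
Multiplication by $\xi_1$ maps $\HH_+$ to $\HH_-$, and polynomial moments are
bounded on $\HH_-$. This settles $\cA$ and $\cJ$. By \eqref{gap} and the
Lax--Milgram theorem, $\LL:\HH_+^\perp\to\HH_-^\perp$ is an isomorphism. By
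\eqref{bil}, $\LL_V$ depends smoothly on $V$ as an operator between these
spaces. So it has a smooth inverse for $V$ near $V_\#$.
\end{proof}

Formula \eqref{CE} is usually stated with $\LL_V$ inverted in the space with
weight $(1+|\xi|)/\M[V]$. If $\theta\ne\theta_\#$, that space contains $\HH_+$
or is contained in it, so both inverses give the same $\Gamma(V)$. For
$\theta=\theta_\#$, formula \eqref{CE} follows by continuity.

\medskip
\emph{From here to the end of Section \ref{sec:high} we assume \eqref{assume}.}
We write $o(1)$ for a quantity bounded by $C\delta^c$. Only finitely many such
quantities occur, and we choose $\delta_1(\ve)$ so small that each of them is at
most $\ve^3$. From $\|w\|_{L^\infty}^2\le2\|w\|\|w_x\|$ and \eqref{Xbound} we get
\begin{equation}\label{sup}
 |w|+|V-V_\#|+|\dot\X|\le C\ve,\qquad
 \int_0^T\|w\|_{L^\infty}^4\,dt\le C\ve^4 .
\end{equation}

For $\alpha=R,C,S$ let $d^\alpha=|\G^\alpha|_++|W^\alpha_x|_++|W^\alpha_{xx}|_+$,
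and put $d=d^R+d^C+d^S+\omega+|\bar V_t|$. By Lemmas \ref{lem:R}, \ref{lem:C}
and \ref{lem:burgers},
\begin{equation}\label{d}
 \|d\|_{L^1\cap L^\infty}\le C\delta,\qquad
 d\le C\big(m(t)+\delta(1+t)^{1/2}\Phi^2+\omega\big).
\end{equation}
We have $\int_0^\infty m^2dt\le2\delta$, $(1+t)^{1/2}\Phi\le1$ and
$\omega\le\delta^2$. Therefore \eqref{assume} and \eqref{Xbound} give
\begin{equation}\label{dw}
 \tn{d\,w}+\tn{d\,w_x}+\tn{\dot\X\,\omega}=o(1).
\end{equation}

\begin{lemma}\label{lem:res}
We have $\|\cR_{\rm mac}\|_{L^1}\le Cm(t)$ and $\tn{\cR}_-+\tn{\cR_x}_-=o(1)$.
\end{lemma}

\begin{proof}
The shock profile is an exact solution. Hence $\cR=\cR^R+\cR^C+\mathcal I$, where
$\cR^\alpha$ is the residual of $W^\alpha$ in \eqref{W} and
\[
 \mathcal I=\sum_\alpha\big(\cA(\bar V)-\cA(V^\alpha)\big)W^\alpha_x
 -\Big(0,\ \sum_\alpha(\LL_{\bar V}-\LL_{V^\alpha})\G^\alpha
 +\sum_{\alpha\ne\alpha'}Q(\G^\alpha,\G^{\alpha'})\Big).
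\]

\emph{Single waves.} By \eqref{Gamma}, for $\alpha=R,C$,
\[
 \cR^\alpha_{\rm mic}=\G^\alpha_t+[\cA(V^\alpha)(0,\G^\alpha_x)]_{\rm mic}
 -Q(\G^\alpha,\G^\alpha).
\]
Also $\cR^R_{\rm mac}=\cJ(V^R)\G^R_x$. Each term in these expressions, and in
their $x$-derivatives, contains a derivative of $V^\alpha$ of order two or three
or a product of two first derivatives. Time derivatives of $V^R$ can be replaced
by space derivatives through the Euler system. So the norm of
$|\cR^R|_-+|\cR^R_x|_-$ in $L^1\cap L^\infty$ is at most $Cm(t)$.

If we write $\cJ(V)\G=(0,\tau,q/\theta)$, then
$\cJ(V)\G_x=(0,\tau_x,(q_x+\tau\cdot u_x)/\theta)$. Thus \eqref{CE} and
\eqref{Ceq} give
\[
 \cR^C_{\rm mac}=\Big(0,\ u^C_{1t}+\tau^C_{1x},\ 0,\ 0,\
 \frac{\tau^C_1u^C_{1x}}{\theta^C}\Big),\qquad
 \tau_1^C=-\frac{4\mu(\theta^C)}{3v^C}u^C_{1x}.
\]
Since $u^C_1-u_{1*}$ contains the factor $\Theta_x$, Lemma \ref{lem:C} gives
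\[
 |\cR^C_{\rm mac}|\le C\delta(1+t)^{-1/2}\Phi^2,\qquad
 |\cR^C|_-+|\cR^C_x|_-\le C\delta\Phi^2 .
\]
These bounds suffice, because $\|\Phi^2\|_{L^1}\le C(1+t)^{-1/2}$ and
$\|\Phi^2\|^2\le C(1+t)^{-3/2}$.

\emph{Interactions.} By Lemmas \ref{lem:Q} and \ref{lem:smooth},
\[
 |\mathcal I|_-+|\mathcal I_x|_-\le C\sum_\alpha d^\alpha e^\alpha,\qquad
 e^\alpha:=|\bar V-V^\alpha|+\sum_{\alpha'\ne\alpha}d^{\alpha'}\le C .
\]
Cut the line at $x=\pm\lambda_\#t/2$ into three intervals $D_R,D_C,D_S$, from
left to right. For $x\notin D_\alpha$, let $V^\alpha_\infty$ be the end state of
$V^\alpha$ on the side of $D_\alpha$ where $x$ lies. We claim that
\begin{equation}\label{separate}
 \|V^\alpha-V^\alpha_\infty\|_{L^\infty(\R\setminus D_\alpha)}
 +\|d^\alpha\|_{(L^1\cap L^\infty)(\R\setminus D_\alpha)}\le Cm(t).
\end{equation}
For $\alpha=R,C$, both functions are at most $C\delta e^{-c(|x|+t)}$ outside
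$D_\alpha$, by Lemmas \ref{lem:R} and \ref{lem:C}. Outside $D_S$ we have
$y\le-\lambda_\#t/4$ by \eqref{sup}. So for $\alpha=S$ the left-hand side is at
most $C\delta_Se^{-c\delta_St}\le Cm(t)$. This proves \eqref{separate}.

It follows that $e^\alpha\le Cm(t)$ on $D_\alpha$. We use this and \eqref{d} on
$D_\alpha$, and \eqref{separate} on its complement, to get
$\|d^\alpha e^\alpha\|_{L^1\cap L^\infty}\le Cm(t)$. Since
$\int_0^\infty m^2dt\le2\delta$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:err}
The error terms in \eqref{pert} and \eqref{pertmac} satisfy
\begin{gather}
 \tn{\cK}_-+\tn{\cK_x}_-\le C\ve^2,\label{K}\\
 \tn{\wt W_t+\cA_\#\wt W_x-(0,\LL g)}_-\le C\ve^2,\label{frozen}\\
 \int_0^T\!\!\int|w||n|\,dx\,dt\le C\ve^3.\label{n}
\end{gather}
\end{lemma}

\begin{proof}
With $\wt\M=\M[V]-\M[\bar V]$ we have
\[
 \cK=2Q(\bar f-\M_\#,g)+Q(2\wt\M+g,g)+2Q(\wt\M,\bar\G).
\]
Here $|\bar f-\M_\#|_++|\bar f_x|_+\le C\delta$ and
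$\|\wt\M\|_{H^1_+}+\|g\|_{H^1}\le C\ve$. By \eqref{bil} and \eqref{bilH1}, the
first two terms have $H^1_-$ norm at most $C\ve\|g\|_{H^1_+}$. The third term
and its derivative are bounded in $\HH_-$ by $Cd(|w|+|w_x|)$. So \eqref{K}
follows from \eqref{dw}.

By \eqref{pert}, the function in \eqref{frozen} is bounded in $\HH_-$ by
\[
 C\big(\ve|\wt W_x|_++|\cK|_-+d|w|+|\dot\X|\omega+|\cR|_-\big).
\]
So \eqref{frozen} follows from \eqref{K}, \eqref{dw} and Lemma \ref{lem:res}.

Finally, $|\G^C_x|_0+|\G^S_x|_0\le C\delta(\Phi^2+\omega)$, and
$|\G^R_x|_0+|\cR_{\rm mac}|$ has $L^1$ norm at most $Cm(t)$. Hence
\[
 \int|w||n|\,dx\le C\big(\ve\|w_x\|+\|dw\|\big)\|g\|
 +C\delta\int(\Phi^2+\omega)|w|^2dx+Cm(t)\|w\|_{L^\infty}.
\]
We integrate in time. The last term contributes $o(1)$, by \eqref{sup} and
$\|m\|_{L^{4/3}(0,\infty)}\le C\delta^{1/4}$. This proves \eqref{n}.
\end{proof}

\section{Lower order estimates}\label{sec:low}

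In this section we use the derivative estimate
\begin{equation}\label{high}
 \sup_{0\le t\le T}\|\wt W_x\|+\tn{g_x}_+\le C\ve^{3/2}.
\end{equation}
It is proved in Section \ref{sec:high}, using only the results of Section
\ref{sec:Q}.

\begin{proposition}\label{prop:low}
Under the assumptions of Proposition \ref{prop:main},
\[
 \sup_{0\le t\le T}\|\wt W\|^2+\tn{w_x}^2+\tn{g}_+^2+\tn{\sqrt\omega\,w}^2
 \le C\ve^{5/2}.
\]
\end{proposition}

\begin{proof}
Fix $t\in[0,T]$, and write $\iint$ for the integral over $(0,t)\times\R$.

\medskip
\emph{\underline{Step 1}. The weighted relative energy.}
For a function $\varphi$ of the state, put
$\varphi(V|\bar V)=\varphi(V)-\varphi(\bar V)-\varphi'(\bar V)\cdot w$. Let
\[
 \mathcal E=E(V|\bar V),\qquad
 Z=E'(V)-E'(\bar V)=\big(-\tilde p,\ w_1,\ w_2,\ w_3,\
 \theta(V)-\theta(\bar V)\big).
\]
Then $\mathcal E$ is comparable to $|w|^2$, and the chain rule gives
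$\mathcal E_t=Z\cdot w_t+(Z-E''(\bar V)w)\cdot\bar V_t$. By \eqref{pertmac},
\[
 \mathcal E_t+(\tilde p\,w_1)_x
 =-p(V|\bar V)\,\bar v_t+\theta(V|\bar V)\,\bar s_t+Z\cdot S .
\]
Since $a_t=-(\sigma+\dot\X)a_x$, it follows that
\begin{equation}\label{identity}
\begin{aligned}
 \frac d{dt}\int a\mathcal E\,dx
 ={}&\int a_x\big(\tilde p\,w_1-(\sigma+\dot\X)\mathcal E\big)dx\\
 &+\int a\big(\theta(V|\bar V)\,\bar s_t-p(V|\bar V)\,\bar v_t\big)dx
 +\int aZ\cdot S\,dx .
\end{aligned}
\end{equation}
We expand the three integrands at $V_\#$, using \eqref{sup}.

By \eqref{H}, the first one equals
$-\Lambda\delta_S\chi'\,\sH(w)+O(\ve)\omega|w|^2$.

In the second one, $\bar V_t=V^R_t+V^C_t-(\sigma+\dot\X)V^S_y$. The contribution
of $V^R_t$ is nonpositive, because $s^R_t=0$, $v^R_t\ge0$ and $p$ is convex. The
contribution of $V^C_t$ is $O(\delta)\Phi^2|w|^2$, by Lemma \ref{lem:C}. By
\eqref{S2}, the contribution of the shock is
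$\delta_S\chi'\,\sP(w)+O(\ve)\omega|w|^2$.

The third one has three parts, according to the definition of $S$. The part
containing $n$ is bounded by \eqref{n}. By \eqref{S2}, \eqref{X} and
\eqref{Xbound},
\[
 \dot\X\int aZ\cdot V^S_x\,dx
 =-\Lambda\delta_S\big(\lv\cdot\av w\big)^2+O(\ve)\int\omega|w|^2dx .
\]
Finally, $(aZ)_x=E''_\#w_x+O(\ve|w_x|+d|w|)$, so that
\[
 -\int aZ\cdot\big(\cJ(V)g\big)_xdx
 =\int E''_\#w_x\cdot\cJ_\#g\,dx+O\big(\ve\|w_x\|+\|dw\|\big)\|g\| .
\]
We integrate \eqref{identity} in time and use \eqref{init}, \eqref{assume} and
\eqref{dw}. The result is
\begin{equation}\label{step1}
 c\|w(t)\|^2+\delta_S\int_0^t\Big(\av{(\Lambda\sH-\sP)(w)}
 +\Lambda\big(\lv\cdot\av w\big)^2\Big)
 \le\iint E''_\#w_x\cdot\cJ_\#g+C\ve^3 .
\end{equation}

\emph{\underline{Step 2}. The viscous dissipation.}
By \eqref{high}, the terms containing $g_x$ in \eqref{frozen} can be moved into
the error. In view of \eqref{mac} and \eqref{Gamma}, this leaves
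\begin{equation}\label{linear}
 w_t+\cF'_\#w_x=O(\ve^{3/2}),\qquad g_t-\LL(g-\Gamma_\#w_x)=O(\ve^{3/2}),
\end{equation}
where the errors are measured in $\tn\cdot_-$. In particular
$\tn{w_t}+\tn{g_t}_-\le C\ve$.

If $A,B\in C([0,T];H^1)$ and $A_t,B_t\in L^2((0,T)\times\R)$, then
\begin{equation}\label{parts}
 \iint(A_x\cdot B_t-A_t\cdot B_x)=\Big[\int A_x\cdot B\,dx\Big]_0^t ,
\end{equation}
as one sees by mollifying in $x$ and integrating by parts. Take $A=E''_\#w$ and
$B=\cJ_\#\LL^{-1}g$. By \eqref{high},
\[
 \Big|\iint A_x\cdot B_t\Big|
 \le C\tn{w_t}\,\tn{g_x}+C\sup_{[0,T]}\|w_x\|\|g\|\le C\ve^{5/2}.
\]
Applying $\cJ_\#\LL^{-1}$ to the second equation of \eqref{linear} gives
$\cJ_\#g=\cJ_\#\Gamma_\#w_x+B_t+O(\ve^{3/2})$. By the definition \eqref{forms}
of $\sB$, we conclude that
\begin{equation}\label{step2}
 \iint E''_\#w_x\cdot\cJ_\#g=-\iint\sB(w_x)+O(\ve^{5/2}).
\end{equation}

\emph{\underline{Step 3}. Coercivity in the shock layer.}
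We use the Poincar\'e inequality of \cite{KV21}, in the form
\begin{equation}\label{poincare}
 2\ell\,\av{(\varphi-\av\varphi)^2}\le\int\varphi_x^2\,dx,\qquad
 \varphi\in H^1(\R).
\end{equation}
To prove it, write $\varphi=\psi(\chi)$. The variance on the left equals
\begin{align*}
 \int_0^1\!\!\int_{r_1}^1(\psi(r_2)-\psi(r_1))^2dr_2\,dr_1
 &\le\int_0^1\psi'(r)^2\int_0^r\!\!\int_r^1(r_2-r_1)\,dr_2\,dr_1\,dr\\
 &=\frac12\int_0^1r(1-r)\psi'(r)^2dr .
\end{align*}
The last expression is $(2\ell)^{-1}\int\varphi_x^2\,dx$, because
$\chi'=\ell\chi(1-\chi)$.

Put $w^\circ=w-\av w$. Since $\sB$ is a sum of squares of linear forms,
\eqref{poincare} gives
\[
 \frac34\int\sB(w_x)\,dx\ge\delta_S\,\frac{3\gamma}{2\beta}\av{\sB(w^\circ)} .
\]
Every quadratic form $\mathsf q$ satisfies
$\av{\mathsf q(w)}=\av{\mathsf q(w^\circ)}+\mathsf q(\av w)$. We apply the first
inequality of \eqref{coercive} to $w^\circ$ and the second to $\av w$, and obtain
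\[
 \frac34\int\sB(w_x)\,dx+\delta_S\Big(\av{(\Lambda\sH-\sP)(w)}
 +\Lambda\big(\lv\cdot\av w\big)^2\Big)\ge c\,\delta_S\av{|w|^2}.
\]
Together with \eqref{step1} and \eqref{step2}, this yields
\begin{equation}\label{step3}
 \|w(t)\|^2+\iint\sB(w_x)+\delta_S\int_0^t\av{|w|^2}\le C\ve^{5/2}.
\end{equation}

\emph{\underline{Step 4}. The remaining terms.}
Use \eqref{parts} again, now with $A=p'_\#\cdot w$ and $B=w_1$. By
\eqref{linear},
\[
 A_t=-\lambda_\#^2B_x+O(\ve^{3/2}),\qquad B_t=-A_x+O(\ve^{3/2}).
\]
The boundary term is $O(\ve^{5/2})$ by \eqref{high}. Hence
\[
 \iint(p'_\#\cdot w_x)^2=\lambda_\#^2\iint w_{1x}^2+O(\ve^{5/2}).
\]
Since $(p,u,\theta)$ are coordinates on the space of states, the form
$\sB(w)+(p'_\#\cdot w)^2$ is positive definite. So \eqref{step3} gives
$\tn{w_x}^2\le C\ve^{5/2}$.

Next, pair the second equation of \eqref{linear} with $g$. By \eqref{gap} and
Young's inequality,
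\[
 \sup_{[0,T]}\|g\|^2+\tn g_+^2\le C\big(\|g(0)\|^2+\tn{w_x}^2+\ve^3\big)
 \le C\ve^{5/2}.
\]

Finally, regard $w$ as a function of $y$, and integrate the inequality
$|w(y_1)|^2\le2|w(y_2)|^2+2|y_1-y_2|\,\|w_x\|^2$ against
$\omega(y_1)\chi'(y_2)\,dy_1dy_2$. This gives
\[
 \int\omega|w|^2dx\le C\delta_S\av{|w|^2}+C\|w_x\|^2 ,
\]
and therefore $\tn{\sqrt\omega\,w}^2\le C\ve^{5/2}$.
\end{proof}

The term localized on the contact wave entered the estimates above only with a
factor $\delta$. A rough bound for it is therefore enough. We obtain one with
multipliers of the kind introduced in \cite{HLM}.

\begin{proposition}\label{prop:contact}
Under the assumptions of Proposition \ref{prop:main}, $\tn{\Phi w}^2\le C\ve$.
\end{proposition}

\begin{proof}
Let $Y$ be a vector field with $|Y|\le C|w|$ and
$|Y_x|\le C(|w_x|+(d+\Phi)|w|)$. Then $\tn{Y_x}\le C$. By \eqref{Xbound},
\eqref{n} and an integration by parts,
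\begin{equation}\label{YS}
 \Big|\int_0^T\!\!\int Y\cdot S\,dx\,dt\Big|
 \le C\tn{\sqrt\omega\,w}^2+C\tn{Y_x}\,\tn g+C\ve^3\le C\ve .
\end{equation}
Let $\Psi(t,x)=\int_{-\infty}^x\Phi(t,x')\,dx'$. This function is bounded,
$\Psi_t=\Phi_x/(4c_0)$, and $|\Psi_t|\le C(1+t)^{-1}$.

For $j=2,3,4$, equation \eqref{pertmac} reads $w_{jt}=S_j$. Hence
\[
 \frac d{dt}\int\frac{\Psi^2w_j^2}2\,dx+\frac1{4c_0}\int\Phi^2w_j^2\,dx
 =-\frac1{2c_0}\int\Psi\Phi\,w_jw_{jx}\,dx+\int\Psi^2w_jS_j\,dx .
\]
By \eqref{assume} and \eqref{YS}, this gives $\tn{\Phi w_j}^2\le C\ve$.

For the two acoustic components, \eqref{pertmac} gives
\[
 \tilde p_t=-\lambda(V)^2w_{1x}+p'(V)\cdot S+O(d|w|),\qquad
 w_{1t}=-\tilde p_x+S_1 .
\]
Therefore
\[
 (\tilde p\,w_1)_t+\tfrac12\big(\tilde p^2+\lambda(V)^2w_1^2\big)_x
 =w_1\,p'(V)\cdot S+\tilde p\,S_1+O\big((|w_x|+d)|w|^2\big).
\]
Multiply by $(1+t)^{-1/2}\Psi$ and integrate over $(0,T)\times\R$. The
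$x$-derivative of this multiplier is at least $\Phi^2$, and its $t$-derivative
is $O((1+t)^{-3/2})$. The terms containing $S$ are covered by \eqref{YS}. Thus
\[
 \tn{\Phi\tilde p}^2+\tn{\Phi w_1}^2
 \le C\ve+C\int_0^T(1+t)^{-1/2}\int(|w_x|+d)|w|^2dx\,dt .
\]
By H\"older's inequality and \eqref{sup}, the part containing $|w_x|$ is at most
\[
 C\|(1+t)^{-1/2}\|_{L^4(0,\infty)}\,\|w\|_{L^4_tL^\infty_x}\,
 \|w\|_{L^\infty_tL^2_x}\,\tn{w_x}\le C\ve^3 .
\]
By \eqref{d}, $(1+t)^{-1/2}d\le C((1+t)^{-3/2}+\delta\Phi^2+\omega)$. So the
part containing $d$ is at most $C\ve^2$. This completes the proof, because
$p_v\ne0$ implies $|w|\le C|(\tilde p,w_1,w_2,w_3,w_4)|$.
\end{proof}

\section{Higher order estimates}\label{sec:high}

\begin{proposition}\label{prop:high}
Under the assumptions of Proposition \ref{prop:main}, estimate \eqref{high}
holds, and $\|I\|_{W^{1,1}(0,T)}\le C\ve^2$.
\end{proposition}

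\begin{proof}
Apply $\cT(\bar V)$ to \eqref{res} and subtract the result from \eqref{BL}. This
gives
\[
 h_t+b(V)h_x=\Sigma:=\LL g+\cK-\big(b(V)-b(\bar V)\big)\bar f_x
 +\cT(\bar V)\big(\dot\X W^S_x-\cR\big).
\]
In the Eulerian coordinate of $f$, this equation is $h_t+\xi_1h_z=\Sigma$, with
$h\in\mathcal X_T$ and $\Sigma\in L^2(0,T;H^1_-)$. Its coefficients do not
depend on $z$. Mollifying in $z$, we obtain
$\frac12\frac d{dt}\int|h_z|_0^2\,dz=\int\langle h_z,\Sigma_z\rangle\,dz$. Since
$\partial_z=v^{-1}\partial_x$, and $dz=v\,dx$ at fixed time, this says that
\begin{equation}\label{I}
 \frac12I'(t)=\int v^{-1}\langle h_x,\Sigma_x\rangle\,dx .
\end{equation}
Write
\[
 \Sigma_x=\LL g_x+R_1,\qquad h_x=\M'[V_\#]w_x+g_x+R_2 .
\]
From the definition of $\Sigma$ and from $h=\M[V]-\M[\bar V]+g$ we get
\begin{align*}
 |R_1|_-&\le C\big(|\cK_x|_-+d|w|+d|w_x|+|\dot\X|\omega
 +|\cR|_-+|\cR_x|_-\big),\\
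 |R_2|_+&\le C\big(\ve|w_x|+d|w|\big).
\end{align*}
By \eqref{K}, \eqref{dw} and Lemma \ref{lem:res}, we have
$\tn{R_1}_-+\tn{R_2}_+\le C\ve^2$. In particular
$\tn{h_x}_++\tn{\Sigma_x}_-\le C\ve$, which bounds $I$ in $W^{1,1}(0,T)$ by
$C\ve^2$.

The function $\LL g_x$ is orthogonal to $\M'[V_\#]w_x$. Hence
\[
 \langle h_x,\Sigma_x\rangle=\langle g_x,\LL g_x\rangle
 +\langle R_2,\LL g_x\rangle+\langle h_x,R_1\rangle .
\]
The last two terms have norm at most $C\ve^3$ in $L^1((0,T)\times\R)$. So
\eqref{I}, \eqref{gap} and \eqref{init} give
\[
 \sup_{[0,T]}\|h_x\|^2+\tn{g_x}_+^2\le C\ve^3 .
\]
Finally $|\wt W_x|_0\le C(|h_x|_0+|R_2|_0)$, and $\|R_2\|\le C\ve^2$ at each
time. This proves \eqref{high}.
\end{proof}

Propositions \ref{prop:low}, \ref{prop:contact} and \ref{prop:high} together
prove Proposition \ref{prop:main}.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:burgers}}\label{app:shock}

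We drop the superscript $S$ and put $\mathsf e=e^{-2c_1\delta_S|y|}$. The pair
$W$ is a smooth function of $F\in\HH_+$ near $\M_\#$. So $W$ satisfies the same
bounds \eqref{Sbound} as $F$, and in particular $|\G|_+\le C\delta_S$. Equation
\eqref{Seq} and its derivative read
\begin{align*}
 \LL_V\G+Q(\G,\G)&=(b(V)-\sigma)F_y,\\
 \LL_V\G_y+2Q(\G,\G_y)&=\big((b(V)-\sigma)F_y\big)_y-2Q(\M[V]_y,\G).
\end{align*}
We invert $\LL_V$ and absorb the second term on each left-hand side by
\eqref{bil}. This gives first $|\G|_+\le C\delta_S^2\mathsf e$ and then
$|\G_y|_+\le C\delta_S^3\mathsf e$. So \eqref{S1} holds.

The macroscopic part of \eqref{W} for the traveling wave is
\begin{equation}\label{ode}
 -\sigma V_y+\cF(V)_y+\cJ(V)\G_y=0 .
\end{equation}
It shows that $u_{1y}=-\sigma v_y$ and that $u_{2y},u_{3y},s_y$ are
$O(\delta_S^3\mathsf e)$. Hence
\begin{equation}\label{direction}
 V_y=v_y\,\rr+O(\delta)\,\omega .
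\end{equation}
The microscopic part of \eqref{W} gives $\G=\Gamma(V)V_y+O(\delta_S^3)$ in
$\HH_+$.

Write $\simeq$ for equality up to $O(\delta\delta_S^2)$, uniformly in $y$, and
let $\cJ(V)\G=(0,\tau,q/\theta)$. By \eqref{CE} and \eqref{direction},
\[
 \tau_1\simeq\Big(\frac{4\mu\lambda}{3v}\Big)_\#v_y,\qquad
 \frac q\theta\simeq\Big(\frac{\kappa p}{v\theta}\Big)_\#v_y .
\]
Integrate \eqref{ode} from $-\infty$. Since
$\int|\cJ(V)_y\,\G|\,dy\le C\delta_S^3$, we find
\[
 \sigma^2(v-v^*)+p(v,s)-p^*+\tau_1=0,\qquad \sigma(s-s^*)\simeq q/\theta .
\]
In particular $s-s^*=O(\delta_S^2)$, so $p(v,s)\simeq p(v,s^*)+p_\#(s-s^*)$.
Combining these relations and recalling the value of $\beta$, we get
\[
 \varphi(v):=\sigma^2(v-v^*)+p(v,s^*)-p^*\simeq-\frac{\beta}{\lambda_\#}\,v_y .
\]
We have $\varphi(v^*)=0$ and $\varphi''=(p_{vv})_\#+O(\delta)$. Letting
$y\to+\infty$ shows that $\varphi(v_+)\simeq0$. As $|v-v^*|\le C\delta_S$,
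interpolation at $v^*$ and $v_+$ gives
$\varphi(v)\simeq\frac12(p_{vv})_\#(v-v^*)(v-v_+)$. Therefore
\[
 \beta v_y\simeq\gamma\,(v-v^*)(v_+-v).
\]

The bounded function $\zeta=(v-v^*)/\delta_S$ thus satisfies
\[
 \zeta'=\ell\,\zeta(1-\zeta)+O(\delta\delta_S),\qquad \zeta(0)=\tfrac12 ,
\]
and $\chi$ solves the same problem without the error term. Gronwall's inequality
gives $|\zeta-\chi|\le C\delta e^{C\delta_S|y|}$, and hence
$|\zeta'-\chi'|\le C\delta\delta_Se^{C\delta_S|y|}$. We also have
$|\zeta'|+|\chi'|\le C\delta_S\mathsf e$. Take the geometric mean of these two
bounds, with a small exponent $c$ on the first. The result is
\[
 |\zeta'-\chi'|\le C\delta^c\,\delta_S\,e^{-c_1\delta_S|y|}.
\]
Together with \eqref{direction}, this proves \eqref{S2}. \qed

\subsection{Proof of Proposition \ref{prop:local}}\label{app:local}

\emph{Existence and uniqueness.} Let $\M^\circ=\M[V^\circ]$. The equation for
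$k=f-\M^\circ$ is
\begin{equation}\label{k}
 k_t+\xi_1k_z-\LL k=N(k):=2Q(\M^\circ-\M_\#,k)+Q(k,k)-\xi_1\M^\circ_z .
\end{equation}
Consider first the linear equation with a given right-hand side
$N\in L^2(0,T;H^1_-)$, where $T\le1$. With $-\nu[\M_\#]$ in place of $\LL$ it is
solved explicitly along characteristics, and $\LL+\nu[\M_\#]$ is a bounded
perturbation. The solution satisfies
\[
 \frac d{dt}\|k\|_{H^1}^2+c\|k\|_{H^1_+}^2\le C\|k\|_{H^1}^2+C\|N\|_{H^1_-}^2 ,
\]
and hence $\|k\|_{\mathcal X_T}\le C(\|k(0)\|_{H^1}+\|N\|_{L^2H^1_-})$. We have
$\|N(0)\|_{L^2H^1_-}\le C\eta$. By \eqref{bil} and \eqref{bilH1},
\[
 \|N(k)-N(\tilde k)\|_{L^2H^1_-}\le
 C\big(\eta+\|k\|_{\mathcal X_T}+\|\tilde k\|_{\mathcal X_T}\big)
 \|k-\tilde k\|_{\mathcal X_T}.
\]
For small $\eta$, the contraction principle gives a unique solution of \eqref{k}
in a ball of $\mathcal X_T$ of radius $C\eta$.

Let $k\in\mathcal X_T$ be any solution with the same data. The function
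$t\mapsto\|k\|_{\mathcal X_t}$ is continuous, is at most $\eta$ at $t=0$, and
satisfies $\|k\|_{\mathcal X_t}\le C\eta+C\|k\|_{\mathcal X_t}^2$. So $k$ stays
in that ball, which proves uniqueness.

\medskip
\emph{Positivity.} Let $f^\pm=\max(\pm f,0)$. Pointwise $f^-\le|k|$, so
$f^-\in L^\infty_tL^2_z\HH_0\cap L^2_tL^2_z\HH_+$. Since
$|f-\M_\#|_0\le C\eta$, we have $\nu[f]\ge c(1+|\xi|)$. The gain term is
nonnegative on nonnegative arguments, and $f^+\le\M_\#+(f-\M_\#)^+$. Hence
\[
 f_t+\xi_1f_z+\nu[f]f=Q_+(f,f)\ge-2Q_+(f^+,f^-)
 \ge-2Q_+\big(\M_\#+(f-\M_\#)^+,f^-\big).
\]
Multiply by $-f^-/\M_\#$ and integrate. By Lemma \ref{lem:Q},
\[
 \frac12\frac d{dt}\|f^-\|^2+c\|f^-\|_+^2
 \le C\|f^-\|^2+C\eta\|f^-\|_+^2+CK(t)\|f^-\|\,\|f^-\|_+ ,
\]
where $K(t)=\sup_z|f-\M_\#|_+\le C(\eta+\|k\|_{H^1_+})$ belongs to $L^2(0,1)$.
For small $\eta$ this gives $\frac d{dt}\|f^-\|^2\le C(1+K^2)\|f^-\|^2$. If
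$f^-(0)=0$, Gronwall's inequality shows that $f^-\equiv0$. \qed

\end{document}
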